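\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asst}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\title[Almost sure diffusion in a fluctuating periodic potential]{Almost sure diffusion of wave packets in a fluctuating periodic potential}
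\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A tight binding wave packet evolves under a periodic Hamiltonian whose potential is driven by a stationary Markov process with a spectral gap. We prove that, once an explicit non-random drift is removed, the diffusively rescaled square amplitude converges to a superposition of solutions of heat equations for almost every path of the process. Earlier results concern the average over paths. No non-degeneracy of the hopping or of the noise is required. For translation covariant models with exponentially decaying hopping, all position moments converge almost surely as well.
\end{abstract}
\maketitle

\section{Introduction}

A potential that fluctuates in time destroys the coherence of a wave on a lattice, and one expects the wave to spread diffusively. Ovchinnikov and Erikhman \cite{OE} found this behavior for white noise. For Markov potentials, Pillet \cite{Pillet} obtained a Feynman-Kac formula, from which Tcheremchantsev \cite{T1,T2} derived diffusive bounds up to logarithms. Kang and Schenker \cite{KS} proved a central limit theorem. It was extended to all moments by Musselman and Schenker \cite{MS}, to a static random background by Schenker \cite{S}, and to a static periodic background by Schenker, Tilocco and Zhang \cite{STZ}. These central limit theorems require the noise to distinguish any two sites, so they exclude noise that is periodic in space. That case was taken up by Hamza, Kang and Schenker \cite{HKS}, who found a superposition of diffusions labeled by the conserved quasi-momentum. Discrete time analogues, including a drift, are due to Ahlbrecht, Vogts, Werner and Werner \cite{AVWW}, Joye \cite{Joye}, and Hamza and Joye \cite{HJ}.

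These diffusive limits describe the \emph{mean} square amplitude $\E|\psi_t(x)|^2$. They do not say whether an individual wave spreads. A narrow packet whose center performs a random walk has the same mean behavior, and Joye \cite{Joye} exhibited quantum walks for which this is exactly what happens, so that there is no almost sure limit. We are not aware of an almost sure central limit theorem for any of the Schr\"odinger equations above.

Here we prove one for periodic noise. The equation is
\begin{equation}\label{eq:SE}
\im\partial_t\psi_t(x)=H_0\psi_t(x)+v_x(\omega(t))\psi_t(x),\qquad \psi_0\in\ell^2(\Z^d),
\end{equation}
where
\begin{enumerate}
\item $H_0$ is a short range self-adjoint operator commuting with translations by $N\Z^d$,
\item $x\mapsto v_x(\omega)$ is $N\Z^d$-periodic for each $\omega$, and
\item $\omega(t)$ is a stationary Markov process with a spectral gap.
\end{enumerate}
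In its simplest form our result says that, with probability one and for all $\psi_0$,
\begin{equation}\label{eq:intro}
\lim_{\tau\to\infty}\sum_x \e^{\im k\cdot x/\sqrt\tau}\,|\psi_{\tau t}(x)|^2=\int_{\T_N^d}\e^{-t\,k\cdot D(p)k}\,m(p)\,\di p .
\end{equation}
Here $\T^d_N=[0,2\pi/N)^d$, the matrix $D(p)$ is non-random, and $m$ is the quasi-momentum density of $\psi_0$. This is the formula of \cite{HKS} with the expectation removed. By L\'evy's theorem it means that the position distribution of a single wave converges weakly, after rescaling, to a mixture of heat kernels.

In general a non-random ballistic motion must first be factored out, and each quasi-momentum may carry several diffusions. With these provisions the theorem holds for every system satisfying (1)--(3). Beyond the passage to almost sure convergence, it dispenses with the sectoriality, the covariance under $\Z^d$ and the non-degeneracy conditions assumed in \cite{HKS}, and it needs less decay of the hopping. For instance, the noise may act on just one site in each period cell.

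The randomness does not average out at any fixed quasi-momentum $p$. The left side of \eqref{eq:intro} is an integral over $p$ of matrix elements of a unitary matrix, and this matrix remains random as $\tau\to\infty$. The same noise drives all values of $p$. We show that the matrices at $p$ and at $p+qk/\sqrt\tau$ nevertheless have covariance $O(1/|q|)$, up to errors that vanish as $\tau\to\infty$. The integral therefore obeys a law of large numbers. The mechanism is an inequality for commutators, Lemma \ref{lem:comm}. Deducing an almost sure limit from a variance bound for two copies in one environment is a familiar strategy for classical random walks \cite{BS}.

As an example, let $N\ge3$ and let $H_0$ be nearest neighbor hopping plus any $N\Z^d$-periodic potential. At each site of the period cell put an independent $\pm1$ variable that flips at rate one, and extend these variables periodically to get $v_x$. Then \eqref{eq:intro} holds almost surely, with $D(p)$ positive definite for every $p$.

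\section{Statement of the main result: diffusion along almost every path}\label{sec:main}

\subsection{Assumptions}

\begin{asst}\label{a:noise}
The process $\omega(t)$, $t\ge 0$, is a jointly measurable, stationary Markov process on a measurable space $\Omega$, and $\omega(0)$ has law $\mu$. The operators $f\mapsto\E(f(\omega(t))\,|\,\omega(0)=\cdot)$ form a strongly continuous semigroup $\e^{-tB}$ on $L^2(\Omega,\mu)$. There is $T<\infty$ such that
\begin{equation}\label{eq:gap}
\Re\ip{f,Bf}\ge T^{-1}\Var(f),\qquad f\in\cu D(B).
\end{equation}
\end{asst}

Condition \eqref{eq:gap} is equivalent to $\|\e^{-tB}\|\le \e^{-t/T}$ on functions of mean zero. It therefore holds for $B$ if and only if it holds for $B^*$, which is the generator used in \cite{HKS}. Both operators annihilate constants and have inverses of norm at most $T$ on functions of mean zero. We write $\E$ also for integration against $\mu$.

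\begin{asst}\label{a:H}
There are $N\ge1$ and $\eta\in(0,1]$ such that the kernel of the self-adjoint operator $H_0$ satisfies
\[
H_0(x+N\xi,y+N\xi)=H_0(x,y),\qquad \sum_y|x-y|^{1+\eta}|H_0(x,y)|<\infty
\]
for all arguments in $\Z^d$. The functions $v_x:\Omega\to\R$ are bounded and measurable, with $v_{x+N\xi}=v_x$ and $\E v_x=0$.
\end{asst}

The last condition is only a normalization, since the mean can be put into $H_0$. The main theorem uses nothing further. The next assumption is needed only for Theorem \ref{thm:cov}. Let $\Lambda=[0,N)^d\cap\Z^d$, which we identify with $\Z^d/N\Z^d$.

\begin{asst}\label{a:cov}
We have $H_0(x,y)=h(x-y)$. The group $\Z^d$ acts on $\Omega$ by $\mu$-preserving maps $\sigma_x$ with $\sigma_{Nx}=\mathrm{Id}$, and $f\mapsto f\circ\sigma_x$ commutes with $\e^{-tB}$. Moreover $v_x=v_0\circ\sigma_x$, and $v_x\ne v_0$ in $L^2(\Omega)$ for $x\in\Lambda\setminus\{0\}$.
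\end{asst}

The hypotheses of \cite{HKS} imply all three assumptions, with $\eta=1$.

\subsection{Main result}

The Bloch transform
\[
\wt\psi(p)(x)=\Big(\frac N{2\pi}\Big)^{d/2}\sum_{y\in x+N\Z^d}\e^{\im p\cdot y}\psi(y),\qquad x\in\Lambda,\ p\in\R^d,
\]
is unitary from $\ell^2(\Z^d)$ onto $L^2(\T^d_N;\C^\Lambda)$. It turns the Hamiltonian in \eqref{eq:SE} into multiplication by the matrix $H_p(\omega)=H_0(p)+V(\omega)$, where $V=\operatorname{diag}(v_x)_{x\in\Lambda}$ and
\[
H_0(p)(x,y)=\sum_{y'\in y+N\Z^d}\e^{\im p\cdot(x-y')}H_0(x,y').
\]
The gradient of $H_0(p)$ is bounded and $\eta$-H\"older continuous. We call such functions $C^{1,\eta}$.

Let $\cu C_p$ be the $*$-algebra of matrices that commute with $H_p(\omega)$ for almost every $\omega$. Equivalently, they commute with $H_0(p)$ and with the essential range of $V$. Let $Z(p)$ be the Hilbert-Schmidt orthogonal projection of $H_0(p)$ onto $\cu C_p$. The matrices $Z(p)$ are the fibers of a bounded, non-random, self-adjoint operator $Z$ that commutes with the dynamics. We call $Z$ the \emph{drift}, and set
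\[
\psi^\sharp_t=\e^{\im tZ}\psi_t .
\]

An \emph{irreducible decomposition} at $p$ is a family of minimal orthogonal projections $\Pi_j(p)\in\cu C_p$ with sum $1$. Given one, put $\nu_j=\tr\Pi_j(p)$. Since $H_0(p)$ commutes with $\cu C_p$, so does $Z(p)$. Hence $Z(p)$ is scalar on the range of each $\Pi_j(p)$, and
\begin{equation}\label{eq:Z}
Z(p)=\sum_j\nu_j^{-1}\tr\big(\Pi_j(p)H_0(p)\big)\,\Pi_j(p).
\end{equation}
For $k\in\R^d$, let $\Delta_j$ be the traceless part of the compression of $k\cdot\nabla H_0(p)$ to $\ran\Pi_j(p)$. Lemma \ref{lem:inverse} below shows that
\begin{equation}\label{eq:corrector}
B\chi-\im[H_p,\chi]=\Delta_j
\end{equation}
has a square integrable solution $\chi(\omega)$ with values in the Hermitian operators on $\ran\Pi_j(p)$, unique up to an additive scalar. Define a real symmetric matrix $D_j(p)$ by
\begin{equation}\label{eq:D}
k\cdot D_j(p)k=\nu_j^{-1}\,\E\tr(\chi\,B\chi).
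\end{equation}
By \eqref{eq:gap} this is non-negative, and it vanishes exactly when $\chi$ is non-random.

\begin{thm}\label{thm:main}
Under Assumptions \ref{a:noise} and \ref{a:H}, there is a measurable choice of irreducible decompositions such that the following holds with probability one. For every $\psi_0\in\ell^2(\Z^d)$,
\begin{equation}\label{eq:main}
\lim_{\tau\to\infty}\sum_x\e^{\im k\cdot x/\sqrt\tau}|\psi^\sharp_{\tau t}(x)|^2=\int_{\T_N^d}\sum_j\e^{-t\,k\cdot D_j(p)k}\,|\Pi_j(p)\wt\psi_0(p)|^2\,\di p ,
\end{equation}
locally uniformly in $(k,t)\in\R^d\times[0,\infty)$.
\end{thm}

The exceptional set does not depend on $\psi_0$. Expanding in eigenvectors thus gives the same statement for all trace class density matrices. Bounded convergence gives the corresponding limit for the mean.

\begin{rem*}
In the example of the introduction, a matrix commuting with $V$ is diagonal, and a diagonal matrix commuting with $H_0(p)$ is scalar. So there is one block. Also $\tr H_0(p)$ is constant, so $|\psi_t^\sharp(x)|=|\psi_t(x)|$. A non-random solution of \eqref{eq:corrector} would be diagonal, with $\chi(x+e_i)-\chi(x)=k_i$ on the discrete torus $\Lambda$. This forces $k=0$, so $D(p)$ is positive definite.
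\end{rem*}

In the covariant case we can say more. Put $m(p)=|\wt\psi_0(p)|^2$.

\begin{thm}\label{thm:cov}
Suppose that Assumptions \ref{a:noise}, \ref{a:H} and \ref{a:cov} hold.
\begin{enumerate}
\item The kernel of $Z$ equals $h(x-y)$ if $x-y\in N\Z^d$ and vanishes otherwise. There is a continuous function $D(p)$, with non-negative definite values, such that $D_j(p)=D(p)$ for all $j$ and almost every $p$. In particular, if $h$ vanishes on $N\Z^d\setminus\{0\}$, then \eqref{eq:intro} holds almost surely.
\item We have $k\cdot D(p)k=0$ if and only if
\[
\sum_{\zeta\in x+N\Z^d}(k\cdot\zeta)\,h(\zeta)\,\e^{\im p\cdot\zeta}=0\quad\text{for all }x\in\Lambda\setminus\{0\}.
\]
\item Let $h$ and $\psi_0$ decay exponentially. Then almost surely, for every continuous $f$ of polynomial growth,
\[
\lim_{t\to\infty}\sum_xf(x/\sqrt t)\,|\psi^\sharp_t(x)|^2=\int_{\T^d_N}\Big(\int f\,\di\cu N_{2D(p)}\Big)m(p)\,\di p,
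\]
where $\cu N_\Sigma$ is the centered Gaussian law with covariance $\Sigma$. In particular,
\[
\lim_{t\to\infty}\frac1t\sum_x|x|^2|\psi_t^\sharp(x)|^2=2\int_{\T^d_N}\tr D(p)\,m(p)\,\di p .
\]
\end{enumerate}
\end{thm}

\begin{rem*}
Parts (1) and (2) amend two points in the statement of \cite[Theorem 1]{HKS}. First, the drift cannot be omitted. Take $d=1$, $N=2$, $\psi_0=\delta_0$, and $h(\pm2)=1$ with $h=0$ elsewhere, as the hypotheses there allow. The hopping commutes with the potential, and the left side of \eqref{eq:intro} is the limit of the Bessel function $J_0(4\tau t\sin(k/\sqrt\tau))$. This is zero for $kt\ne0$. Second, $D(p)$ need not be positive definite for every $p$. For $d=1$, $N=2$ and nearest neighbor hopping, (2) gives $D(0)=0$.
\end{rem*}

\section{Augmented space analysis}

We will follow two copies of the density matrix at once, so we set up the augmented space of \cite{Pillet,KS,HKS} with a general finite dimensional Hilbert space $F$ as fiber. The norm of $F$ is written $|\cdot|$, and for matrices this is always the Hilbert-Schmidt norm. The norm of $L^2(\Omega;F)$ and operator norms are written $\norm\cdot$. Inner products are antilinear in the first argument.

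Let $A(\omega)$ be a bounded measurable family of operators on $F$, and let $\partial_t\cu U_t=\im\,\cu U_tA(\omega(t))$ with $\cu U_0=1$. Pillet's formula is
\[
\E\big(\cu U_tf(\omega(t))\,\big|\,\omega(0)=\cdot\big)=\e^{-t(B-\im A)}f .
\]
Indeed, by the Markov property the two sides have the same Dyson series in $A$. Suppose that $u_t$ and $u_t'$ are the propagators of bounded matrix Hamiltonians $G(\omega(t))$ and $G'(\omega(t))$. Taking $\cu U_tf=u_t^*fu_t'$, we get
\begin{equation}\label{eq:FK}
\E\big(u_t^*u_t'\,\big|\,\omega(0)=\cdot\big)=\e^{-t(B-\im A)}1,\qquad Af=G^*f-fG' .
\end{equation}

For the rest of this section $A(\omega)$ is Hermitian, so that $\cu L=B-\im A$ generates a contraction semigroup. Let
\[
\cu K=\{f\in F: A(\omega)f=0\text{ for almost every }\omega\},
\]
and let $P$ be the orthogonal projection of $L^2(\Omega;F)$ onto the constant functions with value in $\cu K$. Put $\bar A=\E A$, and define a non-negative operator $\mathsf M$ on $F$ by
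\begin{equation}\label{eq:M}
\ip{f,\mathsf Mf}=|\bar Af|^2+\norm{B^{-1}(A-\bar A)f}^2 .
\end{equation}
Its kernel is $\cu K$. Let $\gamma$ be the minimum of $1$ and the non-zero eigenvalues of $\mathsf M$. The next lemma is a variant of the gap estimates in \cite{KS,HKS}. We need the resolvent only at zero, which is why sectoriality plays no role.

\begin{lem}\label{lem:inverse}
We have $\cu LP=\cu L^*P=0$. The operator $\cu L$ is invertible on $\ran(1-P)$, and there $\|\cu L^{-1}\|\le C/\gamma$, where $C$ depends only on $T$ and $\norm A$.
\end{lem}

\begin{proof}
The first claim is immediate. Let $f\in\cu D(B)$ with $Pf=0$, and put $g=\cu Lf$. Write $f=f_0+f_1$ with $f_0=\E f$, so that $f_0\perp\cu K$. By \eqref{eq:gap}, $\norm{f_1}^2\le T\norm f\norm g$. Consider the identity
\[
\im Af_0=Bf_1-\im Af_1-g .
\]
Taking its mean, and applying $B^{-1}$ to its mean zero part, we find
\[
\gamma|f_0|^2\le\ip{f_0,\mathsf Mf_0}\le C\big(\norm{f_1}^2+\norm g^2\big).
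\]
Hence $\gamma\norm f^2\le C(\norm f\norm g+\norm g^2)$, which gives $\norm f\le C\gamma^{-1}\norm g$. In particular $\cu L$ has closed range. If $\cu L^*f=0$, then $f$ is constant by \eqref{eq:gap} for $B^*$, and so $f\in\cu K$. The range of $\cu L$ is therefore $\ran(1-P)$.
\end{proof}

Perturbations are handled by the classical corrector method \cite{PSV}.

\begin{lem}\label{lem:avg}
Let $a\ge\|\cu L^{-1}\|$, and let $J(\omega)$ be bounded and Hermitian with $PJP=0$. Define $Q(J)=PJ\cu L^{-1}JP$, an operator on $\cu K$. For $f\in\cu K$,
\begin{equation}\label{eq:ReQ}
\Re\ip{f,Q(J)f}=\Re\ip{g,Bg}\ge0,\qquad g=\cu L^{-1}Jf,
\end{equation}
and for $t\ge0$,
\[
\norm{\e^{-t(\cu L-\im J)}f-\e^{-tQ(J)}f}\le\big(4a\norm J+3ta^2\norm J^3\big)|f| .
\]
\end{lem}

\begin{proof}
Write $Q=Q(J)$. We have $\ip{f,Qf}=\ip{\cu Lg,g}$, which gives \eqref{eq:ReQ}. Both semigroups are thus contractions, and we may assume that $b=a\norm J\le1$. Set
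\[
f_1=\im\cu L^{-1}Jf,\qquad f_2=\im\cu L^{-1}(1-P)Jf_1,\qquad \Psi f=f+f_1+f_2 .
\]
Then $(\cu L-\im J)\Psi f=Qf-\im Jf_2$. Since $\norm{f_2}\le b^2|f|$, $\norm{\Psi-1}\le2b$ and $\norm Q\le b\norm J$, it follows that
\[
\norm{(\cu L-\im J)\Psi-\Psi Q}\le3b^2\norm J .
\]
Duhamel's formula bounds $\e^{-t(\cu L-\im J)}\Psi-\Psi\e^{-tQ}$ by $3tb^2\norm J$. Replacing $\Psi$ by $1$ in both places costs at most $4b$.
\end{proof}

\section{Spectral analysis of two copies and the proof of Theorem \ref{thm:main}}

We first treat a single irreducible block. Let $O\subset\R^d$ be an open ball. For $p\in O$, let $G_p(\omega)$ be a traceless Hermitian $\nu\times\nu$ matrix, measurable in $\omega$, whose $C^{1,\eta}$ norm in $p$ is bounded uniformly in $\omega$. Let $u_t(p)$ be the propagator of $G_p(\omega(t))$, and set
\[
w_t(p,p')=u_t(p)^*u_t(p').
\]
With $G_p^{(2)}=G_p\otimes1+1\otimes G_p$, the generators for one and two copies are
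\[
\cu L_p=B-\im\ad G_p,\qquad \cu L^{(2)}_p=B-\im\ad G_p^{(2)} .
\]

Fix a Borel set $K\subset O$ and a number $a\ge1$. We suppose that for every $p\in K$:
\begin{enumerate}
\item[(i)] only scalars commute with $G_p(\omega)$ for almost every $\omega$;
\item[(ii)] the inverse of $\cu L_p^{(2)}$ given by Lemma \ref{lem:inverse} has norm at most $a$.
\end{enumerate}
Constants $C$ may depend on $O$, $\nu$, $\eta$, $T$ and the $C^{1,\eta}$ bound, but not on $K$ or $a$.

Let $p\in K$, and let $\cu K$ and $P$ refer to $\cu L_p^{(2)}$. Then $\cu K$ is the $*$-algebra of matrices commuting almost surely with $G_p^{(2)}$. The partial traces of its elements commute with $G_p$, so they are scalars. Consequently
\begin{equation}\label{eq:traceless}
\ip{f',(y\otimes1)f}=\tr\big(y\,\tr_2(ff'^*)\big)=0\qquad(f,f'\in\cu K,\ \tr y=0).
\end{equation}
The same holds for right multiplication, and for $1\otimes y$. In particular, for a random matrix $y$,
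\begin{equation}\label{eq:Py}
P(y\otimes1)=P(1\otimes y)=\nu^{-1}(\E\tr y)\,1 .
\end{equation}
Since $\cu L^{(2)}_p(y\otimes1)=(\cu L_py)\otimes1$, we also have $\|\cu L_p^{-1}\|\le a$.

For $\kappa\in\R^d$, define
\begin{equation}\label{eq:Dp}
\Delta=\kappa\cdot\nabla G_p,\qquad\chi=\cu L_p^{-1}\Delta,\qquad D_p(\kappa)=\nu^{-1}\E\tr(\Delta\chi).
\end{equation}
The matrix $\chi$ is Hermitian, because $\cu L_p$ commutes with taking adjoints. It is traceless, because $B\tr\chi=0$ and $\E\tr\chi=0$. As $\tr(\chi[G_p,\chi])=0$, we have $D_p(\kappa)=\nu^{-1}\E\tr(\chi B\chi)$. Thus $0\le D_p(\kappa)\le Ca|\kappa|^2$.

\subsection{Decorrelation of nearby quasi-momenta}

The following inequality has a constant depending only on $\nu$. Because of this we need no information about the group generated by the dynamics.

\begin{lem}\label{lem:comm}
Let $\cu G$ be a set of Hermitian $\nu\times\nu$ matrices whose commutant consists of the scalars. Suppose that $f$ commutes with $G\otimes1+1\otimes G$ for all $G\in\cu G$. Then, for every traceless matrix $y$,
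\[
\abs{\tr_1\big((y\otimes1)f\big)}\le\nu^{3/2}\,\abs{[y\otimes1,f]} .
\]
\end{lem}

\begin{proof}
First suppose that $[G,y]=\lambda y$ for some $G\in\cu G$ and some real $\lambda\neq0$. For an eigenvalue $s$ of $G$, let $\phi(s)$ be the largest $l\ge0$ such that $s,s-\lambda,\dots,s-l\lambda$ are all eigenvalues. Put $z=\phi(G)$. The matrix $y$ raises eigenvalues of $G$ by $\lambda$, so $[z,y]=y$. Also $|z|\le\nu^{3/2}$. By cyclicity of the trace in the first factor,
\[
\tr_1\big((y\otimes1)f\big)=\tr_1\big(([z,y]\otimes1)f\big)=\tr_1\big((z\otimes1)[y\otimes1,f]\big).
\]
The Cauchy-Schwarz inequality gives the claim for this $y$.

On the space of traceless matrices, define $T_1y=\tr_1((y\otimes1)f)$ and $T_2y=[y\otimes1,f]$. The hypothesis on $f$ gives, for $G\in\cu G$,
\[
T_1[G,y]=[G,T_1y],\qquad T_2[G,y]=[G\otimes1+1\otimes G,\,T_2y].
\]
Commutation with a Hermitian matrix is a self-adjoint operation. Hence $\nu^3T_2^*T_2-T_1^*T_1$ commutes with every $\ad G$. Suppose that it has a negative eigenvalue. The eigenspace is invariant under every $\ad G$. Some $\ad G$ is non-zero on it, since it consists of traceless matrices. It therefore contains an eigenvector of that $\ad G$ with non-zero eigenvalue, which contradicts the first paragraph.
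\end{proof}

\begin{lem}\label{lem:decor}
Let $p\in K$, $\kappa\in\R^d$ and $q\in\R$. Suppose that $p+\kappa$, $p'=p+q\kappa$ and $p'+\kappa$ lie in $O$. Put
\[
D=D_p(\kappa),\qquad r=(|q|+1)|\kappa|,\qquad\varepsilon=a^2(r+tr^{2+\eta}).
\]
Then
\begin{equation}\label{eq:one}
\abs{\E\,w_t(p',p'+\kappa)-\e^{-tD}1}\le C\varepsilon,
\end{equation}
and, if $q\ne0$,
\begin{equation}\label{eq:two}
\abs{\E\big(w_t(p',p'+\kappa)\otimes w_t(p+\kappa,p)\big)-\e^{-2tD}1}\le\frac{3\nu^{5/2}}{|q|}+C\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
We begin with \eqref{eq:two}. The tensor product has the form \eqref{eq:FK}, with
\[
G=G_{p'}\otimes1+1\otimes G_{p+\kappa},\qquad G'=G_{p'+\kappa}\otimes1+1\otimes G_p .
\]
Write the corresponding generator as $\cu L^{(2)}_p-\im J$. Then $\norm J\le Cr$, and $PJP=0$ by \eqref{eq:traceless}. Taylor's formula gives $\norm{J-\Gamma(\Delta)}\le Cr^{1+\eta}$, where
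\[
\Gamma(y)f=q[y\otimes1,f]+(1\otimes y)f-f(y\otimes1).
\]
Let $Q=Q(\Gamma(\Delta))$, so that $\norm{Q(J)-Q}\le Car^{2+\eta}$. Note that $r\le C$, since $O$ is bounded. By Lemma \ref{lem:avg} and Duhamel's formula, the expectation in \eqref{eq:two} is within $C\varepsilon$ of $\e^{-tQ}1$.

The same argument applies to one copy, with $\Gamma(\Delta)$ replaced by $f\mapsto q[\Delta,f]-f\Delta$. There the kernel is $\C1$, and the effective generator is the number $\nu^{-1}\E\tr(\chi\Delta-q[\Delta,\chi])=D$. This proves \eqref{eq:one}.

It remains to estimate $\e^{-tQ}1-\e^{-2tD}1$. For $f\in\cu K$ we have $[G_p^{(2)},\Gamma(y)f]=\Gamma([G_p,y])f$. Together with \eqref{eq:traceless}, this shows that
\begin{equation}\label{eq:Gammachi}
(\cu L_p^{(2)})^{-1}\Gamma(\Delta)f=\Gamma(\chi)f .
\end{equation}
Expand $\chi=\sum_\beta\chi_\beta e_\beta$ in an orthonormal basis of traceless Hermitian matrices. The matrix
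\[
\Sigma_{\alpha\beta}=\E(\chi_\alpha B\chi_\beta+\chi_\beta B\chi_\alpha)
\]
is real, symmetric and non-negative. The matrices $s_\alpha=\sum_\beta(\Sigma^{1/2})_{\alpha\beta}e_\beta$ are Hermitian and traceless, and satisfy
\[
\sum_\alpha|s_\alpha|^2=2\nu D,\qquad\sum_\alpha s_\alpha\otimes s_\alpha=\E(B\chi\otimes\chi+\chi\otimes B\chi).
\]
By \eqref{eq:ReQ} and \eqref{eq:Gammachi},
\begin{equation}\label{eq:form}
2\Re\ip{f,Qf}=\sum_\alpha|\Gamma(s_\alpha)f|^2,\qquad f\in\cu K .
\end{equation}

Next, $Q1=P\,\Gamma(\Delta)\Gamma(\chi)1$, and
\[
\Gamma(\Delta)\Gamma(\chi)1=-q[\Delta,\chi]\otimes1+\chi\Delta\otimes1+1\otimes\Delta\chi-\Delta\otimes\chi-\chi\otimes\Delta .
\]
By \eqref{eq:Py}, the first three terms project to $2D\cdot1$. In the last two, substitute $\Delta=B\chi-\im[G_p,\chi]$. The commutators combine into a multiple of $[G_p^{(2)},\chi\otimes\chi]$, which is orthogonal to $\cu K$ for almost every $\omega$. Thus
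\[
\ip{f,(Q-2D)1}=-\sum_\alpha\ip{f,s_\alpha\otimes s_\alpha},\qquad f\in\cu K .
\]
Apply Lemma \ref{lem:comm}, with $\cu G$ the essential range of $G_p$, and then the definition of $\Gamma$:
\[
|\ip{f,s_\alpha\otimes s_\alpha}|\le\nu^{3/2}|s_\alpha|\,|[s_\alpha\otimes1,f]|\le\frac{\nu^{3/2}}{|q|}|s_\alpha|\big(|\Gamma(s_\alpha)f|+2|s_\alpha||f|\big).
\]
Summing over $\alpha$ and using \eqref{eq:form}, we obtain
\begin{equation}\label{eq:source}
|\ip{f,(Q-2D)1}|\le\frac{\nu^{3/2}}{|q|}\Big(\sqrt{2\nu D}\,\sqrt{2\Re\ip{f,Qf}}+4\nu D|f|\Big).
\end{equation}

If $D=0$, then $Q1=0$ and we are done. Otherwise take a unit vector $f\in\cu K$ and put $f_s=\e^{-sQ^*}f$. Then $|f_s|\le1$ and $\int_0^\infty2\Re\ip{f_s,Qf_s}\,\di s\le1$. By Duhamel's formula, \eqref{eq:source} and Cauchy-Schwarz,
\begin{align*}
|\ip{f,\e^{-tQ}1-\e^{-2tD}1}|&\le\int_0^t\e^{-2D(t-s)}|\ip{f_s,(Q-2D)1}|\,\di s\\
&\le\frac{\nu^{3/2}}{|q|}\Big(\frac{\sqrt{2\nu D}}{\sqrt{4D}}+\frac{4\nu D}{2D}\Big)\le\frac{3\nu^{5/2}}{|q|}.\qedhere
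\end{align*}
\end{proof}

\subsection{Self-averaging}

\begin{lem}\label{lem:self}
Let $\tau\ge1$ and $|\kappa|\le k_0/\sqrt\tau$. Let $\rho(p)$ be a non-random Borel matrix function with $|\rho(p)|\le1$ that vanishes unless both $p$ and $p+\kappa$ lie in $K$. Set
\[
S_t=\int\tr\big(\rho(p)w_t(p,p+\kappa)\big)\di p,\qquad\bar S_t=\int\e^{-tD_p(\kappa)}\tr\rho(p)\,\di p .
\]
Then, with $C$ depending also on $k_0$,
\[
\E\sup_{0\le t\le\tau}|S_t-\bar S_t|^2\le Ca^4\tau^{-\eta/14}.
\]
\end{lem}

\begin{proof}
First fix $t\le\tau$. Let $X(p)$ be the integrand of $S_t$ minus its expectation, extended by zero to $\R^d$. Put $R=\lceil\tau^{\eta/8}\rceil$. For $|q|<R$, the error $\varepsilon$ in Lemma \ref{lem:decor} is at most $Ca^2\tau^{-\eta/8}$. Since $w_t(p,p+\kappa)^*=w_t(p+\kappa,p)$, that lemma gives
\[
\big|\E\big(X(p+q\kappa)\overline{X(p)}\big)\big|\le C|q|^{-1}+Ca^2\tau^{-\eta/8},\qquad1\le|q|<R .
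\]
This holds for all $p\in\R^d$, since the left side vanishes unless the four points involved lie in $K$. By translation invariance of Lebesgue measure,
\[
S_t-\E S_t=\int\frac1R\sum_{l=0}^{R-1}X(p+l\kappa)\,\di p .
\]
The integrand vanishes outside a fixed bounded set, and $|X|\le C$. Cauchy-Schwarz now gives
\[
\E|S_t-\E S_t|^2\le C\frac{1+\log R}R+Ca^2\tau^{-\eta/8}.
\]
By \eqref{eq:one} with $q=0$, we have $|\E S_t-\bar S_t|\le Ca^2\tau^{-\eta/2}$. Hence
\begin{equation}\label{eq:fixed}
\E|S_t-\bar S_t|^2\le Ca^4\tau^{-\eta/9},\qquad t\le\tau .
\end{equation}

To control the supremum, divide $[0,\tau]$ into $M=\lceil\tau^{\eta/27}\rceil$ equal intervals. Choose a grid in $[0,\tau]$ of mesh at most $\tau^{1/4}$, with at most $C\tau^{3/4}$ points. For a grid point $s$, let $s'$ be the right endpoint of an interval containing $s$. Let $\cu F_s$ be the completed $\sigma$-algebra generated by the process up to time $s$. By \eqref{eq:FK} and the Markov property,
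\[
\E\big(w_{s'}(p,p+\kappa)\,\big|\,\cu F_s\big)=u_s(p)^*\,g(\omega(s))\,u_s(p+\kappa),
\]
where $g=\e^{-(s'-s)(\cu L_p-\im J)}1$ and $Jf=-f(G_{p+\kappa}-G_p)$.

Lemma \ref{lem:avg} shows that $g$ is within $Ca^2\tau^{-1/2}$, in $L^2(\Omega)$, of the non-random scalar $\e^{-(s'-s)Q(J)}$. Since $\Re Q(J)\ge0$ and $|Q(J)|\le Ca/\tau$, this scalar differs from $1$ by at most $Ca/M$. Also $|\bar S_{s'}-\bar S_s|\le Ca/M$. Integrating over $p$, we find
\[
|S_s-\bar S_s|\le\big|\E(S_{s'}-\bar S_{s'}\,|\,\cu F_s)\big|+Ca/M+\epsilon_s,\qquad\E\epsilon_s^2\le Ca^4/\tau .
\]
We bound the first term by Doob's $L^2$ inequality and \eqref{eq:fixed}, separately on each of the $M$ intervals. We bound $\max_s\epsilon_s^2$ by the sum over the grid. Finally, $S_t-\bar S_t$ is Lipschitz in $t$ with constant $Ca\tau^{-1/2}$, so it changes by at most $Ca\tau^{-1/4}$ between grid points. Altogether,
\[
\E\sup_{t\le\tau}|S_t-\bar S_t|^2\le Ca^4\big(M\tau^{-\eta/9}+M^{-2}+\tau^{-1/4}\big)\le Ca^4\tau^{-2\eta/27}.\qedhere
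\]
\end{proof}

\subsection{Reduction to irreducible blocks}

The algebra $\cu C_p$ may vary irregularly with $p$. On a set where its dimension is constant, however, it can be straightened out locally. The next lemma is an instance of the slice theorem for compact group actions, and we include a direct proof.

\begin{lem}\label{lem:slice}
Each $p_0\in\R^d$ has a neighborhood on which there is a $C^{1,\eta}$ family of unitaries $Y_p$, with $Y_{p_0}=1$, such that $Y_p^*\cu C_pY_p\subset\cu C_{p_0}$.
\end{lem}

\begin{proof}
Write $H=H_{p_0}(\omega)$. The operator $\cu Ay=\E[H,[H,y]]$ on matrices is non-negative, with kernel $\cu C_{p_0}$. Let $\cu X$ be the space of Hermitian matrices orthogonal to $\cu C_{p_0}$. For $\Theta\in\cu X$ and Hermitian $W$, consider
\[
\im\,\E\big[H,\ \e^{-\im\Theta}(W+V)\e^{\im\Theta}\big]\in\cu X .
\]
This smooth function vanishes at $(\Theta,W)=(0,H_0(p_0))$. Its derivative in $\Theta$ there is $-\cu A$, which is invertible on $\cu X$. The implicit function theorem gives a smooth zero $\Theta(W)$. Set $Y_p=\exp(\im\Theta(H_0(p)))$ and $H'=Y_p^*H_p(\omega)Y_p$, so that $\E[H,H']=0$.

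Suppose that $y$ commutes with $H'$ almost surely. By the Jacobi identity, $\E[H',[H,y]]=0$. The map $y\mapsto\E[H',[H,y]]$ vanishes on $\cu C_{p_0}$. For $p$ near $p_0$ it is close to $\cu A$, and so it is injective on $\cu C_{p_0}^\perp$. Hence $y\in\cu C_{p_0}$.
\end{proof}

Fix $p_0$ and an irreducible decomposition $\{\Pi_j\}$ at $p_0$. Put $\Pi_j(p)=Y_p\Pi_jY_p^*$. Choose a ball $O\ni p_0$, with closure in the neighborhood of Lemma \ref{lem:slice}, on which $\norm{\Pi_j(p)-\Pi_j}<N^{-d}$. Let
\[
O'=\{p\in O:\dim\cu C_p=\dim\cu C_{p_0}\},
\]
a Borel set. For $p\in O'$ the inclusion in Lemma \ref{lem:slice} is an equality, so $\{\Pi_j(p)\}$ is an irreducible decomposition.

For $p\in O$, let $G_{j,p}(\omega)$ be the traceless part of the compression of $Y_p^*H_p(\omega)Y_p$ to $\ran\Pi_j$. This is a $C^{1,\eta}$ family, and it satisfies (i) on $O'$. We write $u_{j,t}$ and $w_{j,t}$ for the associated matrices. By \eqref{eq:Z}, for $p\in O'$,
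\[
Y_p^*\big(H_p(\omega)-Z(p)\big)Y_p=\bigoplus_j\Big(G_{j,p}(\omega)+\nu_j^{-1}\tr\big(\Pi_j(p)V(\omega)\big)\Big).
\]
The scalar terms here do not depend on $p\in O'$. Indeed, let $E$ be a spectral projection of a matrix in the essential range of $V$. It commutes with $\Pi_j(p)$ and with $\Pi_j$. So $\tr(\Pi_j(p)E)$ and $\tr(\Pi_jE)$ are integers that differ by less than one, and they are equal.

Let $U_t^\sharp(p)$ be the propagator of $H_p(\omega(t))-Z(p)$, so that $\wt{\psi}^\sharp_t(p)=U^\sharp_t(p)\wt\psi_0(p)$. We have shown that $U_t^\sharp(p)=Y_p\big(\bigoplus_j\e^{-\im\theta_j(t)}u_{j,t}(p)\big)Y_p^*$, with phases $\theta_j(t)$ independent of $p\in O'$. Since $Y_p$ is Lipschitz,
\begin{equation}\label{eq:blocks}
\Big|U^\sharp_t(p)^*U_t^\sharp(p+\kappa)-Y_p\Big(\bigoplus_jw_{j,t}(p,p+\kappa)\Big)Y_p^*\Big|\le C|\kappa|
\end{equation}
whenever $p,p+\kappa\in O'$. The constant does not depend on $t$ or on the path.

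For $p\in O'$, the quantity \eqref{eq:Dp} for the family $G_{j,p}$ equals $\kappa\cdot D_j(p)\kappa$. To see this, note that the derivatives falling on $Y_p$ contribute to $\kappa\cdot\nabla G_{j,p}$ a term $\im[G_{j,p},\Theta']$ with $\Theta'$ non-random and Hermitian. This shifts $\chi$ by a non-random matrix, which does not change $\E\tr(\chi B\chi)$.

\subsection{Proof of Theorem \ref{thm:main}}

Each set $O'$ is relatively open in a level set of $\dim\cu C_p$, so countably many of them cover $\T^d_N$. Make them disjoint, and subdivide them according to the sizes of the Borel functions $\gamma(p)$ attached by Lemma \ref{lem:inverse} to the two-copy generators of the blocks. This yields a countable Borel partition of $\T_N^d$. Each piece $K$ lies in one of the sets $O'$, and on $K$ every block satisfies (i) and (ii) for some finite $a$. On $K$ we use the decomposition $\Pi_j(p)$ constructed above.

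Write $\Phi(k,t)$ for the right side of \eqref{eq:main}. It is continuous, and for each $t$ it is the Fourier transform of a measure of mass $\norm{\psi_0}^2$. Also write
\[
\varphi_t(\kappa)=\sum_x\e^{\im\kappa\cdot x}|\psi_t^\sharp(x)|^2=\int_{\T_N^d}\ip{\wt\psi^\sharp_t(p),\wt\psi^\sharp_t(p+\kappa)}\,\di p .
\]
Both $\varphi$ and $\Phi$ are Lipschitz in $\psi_0$ on bounded subsets of $\ell^2$, uniformly in all other variables. It is therefore enough to prove almost sure convergence for each member of a countable dense set. So we fix $\psi_0$ such that $|\wt\psi_0|\le1$ and such that $\wt\psi_0$ vanishes on all but finitely many pieces $K$.

In the integral over each of these pieces, discard the points with $p+\kappa\notin K$, apply \eqref{eq:blocks}, and replace $\wt\psi_0(p+\kappa)$ by $\wt\psi_0(p)$. With $y_j(p)=\Pi_jY_p^*\wt\psi_0(p)$, the result is
\begin{equation}\label{eq:reduce}
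\varphi_t(\kappa)=\sum_{K,j}\int_{K\cap(K-\kappa)}\ip{y_j(p),w_{j,t}(p,p+\kappa)y_j(p)}\,\di p+o(1)
\end{equation}
as $\kappa\to0$. The error is bounded, uniformly in $t$ and in the path, by a constant times
\[
|\kappa|+\sum_K|K\setminus(K-\kappa)|+\|\wt\psi_0(\cdot+\kappa)-\wt\psi_0\|_{L^2(\T_N^d)}.
\]
This tends to zero by continuity of translations in $L^1$ and $L^2$.

Each term of \eqref{eq:reduce} has the form $S_t$ of Lemma \ref{lem:self}. For $\kappa=k/\sqrt\tau$, the corresponding quantities $\bar S_t$ sum to $\Phi(k,t/\tau)+o(1)$, uniformly in $t$. The bound in Lemma \ref{lem:self} is summable over $\tau=2^l$. Thus for each $k$, almost surely,
\begin{equation}\label{eq:dyadic}
\sup_{0\le t\le1}\big|\varphi_{2^lt}(2^{-l/2}k)-\Phi(k,t)\big|\xrightarrow[l\to\infty]{}0 .
\end{equation}
By Fubini's theorem, almost every path satisfies \eqref{eq:dyadic} for almost every $k$. Fix such a path.

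Let $\tau_i\to\infty$ and $(k_i,t_i)\to(k,t)$. We must show that $\varphi_{\tau_it_i}(k_i/\sqrt{\tau_i})\to\Phi(k,t)$. Choose $t_*\ge1$ with $t_*\ge\sup_it_i$, and let $\tau_i'$ be the power of $2$ in $[t_*\tau_i,2t_*\tau_i)$. Passing to subsequences, we may assume that $\tau_i'/\tau_i\to\theta$. By \eqref{eq:dyadic}, the characteristic functions $\varphi_{\tau_it_i}(\cdot/\sqrt{\tau_i'})$ converge almost everywhere to $\Phi(\cdot,t/\theta)$. Almost everywhere convergence suffices in L\'evy's continuity theorem. So the underlying measures converge weakly, and the characteristic functions converge locally uniformly. Evaluating them at $k_i\sqrt{\tau_i'/\tau_i}$ gives the limit $\Phi(\sqrt\theta\,k,t/\theta)=\Phi(k,t)$. \qed

\section{The covariant case and the proof of Theorem \ref{thm:cov}}

Under Assumption \ref{a:cov}, the matrix $H_0(p)$ is circulant:
\[
H_0(p)(x,y)=h_p(x-y),\qquad h_p(x)=\sum_{\zeta\in x+N\Z^d}h(\zeta)\e^{\im p\cdot\zeta}.
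\]
Since $v_x\ne v_y$ for distinct $x,y\in\Lambda$, the algebra $\cu C_p$ consists of diagonal matrices. Hence $Z(p)=h_p(0)1$, which is the first assertion of (1). Replacing $H_0$ by $H_0-Z$, we assume from now on that $h$ vanishes on $N\Z^d$. Then $H_0(p)$ has zero diagonal and $\psi_t^\sharp=\psi_t$.

\subsection{The diffusion matrix}

Let $\cu M$ be the space of square integrable random matrices that satisfy
\[
f(\sigma_\xi\omega)(x,y)=f(\omega)(x+\xi,y+\xi),\qquad \xi\in\Z^d .
\]
It is invariant under $\e^{-tB}$, under $\e^{-tB^*}$, and under multiplication by $H_p$ on either side. Its non-random elements are the circulant matrices. In this section $\cu L_p$ denotes $B-\im\ad H_p$ acting on $\cu M$.

\begin{lem}\label{lem:hypo}
The operator $\cu L_p$ is invertible on the orthogonal complement of $1$ in $\cu M$, and the inverse is bounded uniformly in $p$. If $J$ is a bounded operator on $\cu M$ with $\ip{1,J1}=0$, then
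\[
\|\e^{-t(\cu L_p-\im J)}\|\le C\e^{C\norm J^2t},
\]
with $C$ independent of $p$, $J$ and $t$.
\end{lem}

\begin{proof}
We use a modified energy, as in the hypocoercivity method of \cite{DMS}. Write $f=c1+f_0+f_1$, where $f_0$ is circulant with zero diagonal and $\E f_1=0$. Put $f^\perp=f_0+f_1$. Circulant matrices commute, so $[H_p,f_0]=[V,f_0]$. This has mean zero, and
\[
\norm{B^{-1}[V,f_0]}^2=\sum_{x\neq y}|f_0(x,y)|^2\norm{B^{-1}(v_x-v_y)}^2\ge c_0|f_0|^2
\]
for some $c_0>0$. Let $\cu Tf_0=-\im(B^*)^{-1}B^{-1}[V,f_0]$. Both $\cu T$ and $B^*\cu T$ are bounded, and
\[
\ip{\cu Tf_0,\im[H_p,f_0]}=-\norm{B^{-1}[V,f_0]}^2 .
\]

Let $\partial_tf=-(\cu L_p-\im J)f$, with initial value in $\cu D(B)\cap\cu M$. Then $|\partial_tf_0|\le C\norm{f_1}+\norm J\norm f$, and so
\begin{align*}
\partial_t\Re\ip{\cu Tf_0,f_1}&\le-c_0|f_0|^2+C\|f^\perp\|\big(\norm{f_1}+\norm J\norm f\big),\\
\partial_t\norm f^2&\le-2T^{-1}\norm{f_1}^2+4\norm J\norm f\|f^\perp\| .
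\end{align*}
The second line uses $\ip{1,J1}=0$. For small $\epsilon>0$, the quantity $\cu E=\norm f^2+\epsilon\Re\ip{\cu Tf_0,f_1}$ is comparable to $\norm f^2$, and for some $\delta>0$,
\[
\partial_t\cu E\le-\delta\|f^\perp\|^2+C\norm J\norm f\|f^\perp\|\le C'\norm J^2\cu E .
\]
This proves the second claim. If $J=0$ and $f\perp1$, the first inequality gives exponential decay uniformly in $p$, which proves the first claim.
\end{proof}

Let $\Delta=k\cdot\nabla H_0(p)$, a circulant matrix with zero diagonal. Put $\chi=\cu L_p^{-1}\Delta\in\cu M$, and define $D(p)$ by
\[
k\cdot D(p)k=N^{-d}\,\E\tr(\Delta\chi)=N^{-d}\,\E\tr(\chi B\chi).
\]
This is non-negative. It is continuous in $p$, by Lemma \ref{lem:hypo} and the resolvent identity.

The gradient of a $C^1$ function vanishes almost everywhere on its zero set. So, for almost every $p$, the diagonal projections $\Pi_j(p)$ commute with $\Delta$ as well as with $H_p$. For such $p$, the compression of $\chi$ to $\ran\Pi_j(p)$ solves \eqref{eq:corrector}. Therefore
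\[
k\cdot D_j(p)k=\nu_j^{-1}\tr\big(\Pi_j(p)\,\E(\Delta\chi)\big).
\]
The matrix $\E(\Delta\chi)$ is circulant, so its diagonal entries all equal $k\cdot D(p)k$. This completes the proof of (1).

If $k\cdot D(p)k=0$, then $\chi$ is non-random by \eqref{eq:gap}, and hence circulant. Then $\Delta=-\im[V,\chi]$, and taking the mean gives $\Delta=0$. The converse is clear. This proves (2).

\subsection{Convergence of moments}

Suppose that $h$ and $\psi_0$ decay exponentially. Theorem \ref{thm:main} gives weak convergence. By uniform integrability, (3) will follow if we show that for each integer $r\ge1$, almost surely,
\begin{equation}\label{eq:bounded}
\sup_{\tau=2^l}\ \sup_{t\le\tau}\ \sum_x|x/\sqrt\tau|^{2r}|\psi_t(x)|^2<\infty .
\end{equation}
We combine a crude tail bound with a rate of convergence for $\varphi$.

For the tail we use exponential moments, as in \cite{MS}. Let $\lambda\in\R^d$ be small and put $z=p-\im\lambda$. The Bloch transform of $\e^{\lambda\cdot x}\psi_t$ is $U_t(z)\wt\psi_0(z)$, where $U_t(z)$ is the propagator of $H_z(\omega(t))$, and $\wt\psi_0(z)$ is bounded. By \eqref{eq:FK},
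\[
\E|U_t(z)|^2=\ip{1,\e^{-t(\cu L_p-\im J)}1},\qquad Jf=(H_z-H_p)^*f-f(H_z-H_p).
\]
The matrix $H_z-H_p$ is circulant, has zero diagonal, and is of size $O(|\lambda|)$. Lemma \ref{lem:hypo} therefore gives
\[
\E\norm{\e^{\lambda\cdot x}\psi_t}^2\le C\e^{C|\lambda|^2t}.
\]
Take $\lambda=\pm e_i/\sqrt\tau$ with $\tau=2^l$ large, and apply Markov's inequality at the integer times $t\le\tau$. Between integer times these weighted norms grow by at most a bounded factor, since $H_z$ is bounded. By the Borel-Cantelli lemma, almost surely for all large $l$,
\begin{equation}\label{eq:tail}
\sup_{t\le\tau}\sum_x\e^{|x_i|/\sqrt\tau}|\psi_t(x)|^2\le C\tau^2,\qquad i=1,\dots,d .
\end{equation}

We turn to the rate. The functions $p\mapsto h_p(x)$ are now real analytic. Consider the subgroup of $\Lambda$ generated by those $x$ for which $h_p(x)$ is not identically zero. Its cosets split $H_p$ into blocks, for all $p$. Thus \eqref{eq:blocks} holds with $Y_p=1$ on a ball $O$ containing the closure of $\T_N^d$, and we may take $\eta=1$.

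For each block, the operator $\mathsf M(p)$ of \eqref{eq:M} for the two-copy generator is analytic in $p$. Take the highest elementary symmetric function of its eigenvalues that does not vanish identically. Where this function is non-zero, it equals the product of the non-zero eigenvalues, and so it is at most $C\gamma(p)$. Let $g(p)$ be the product of these functions over the blocks, multiplied by those $|h_p(x)|^2$ that do not vanish identically. Then $g\ge0$ is analytic on $\R^d$ and is not identically zero. On the set where $g>0$, every block satisfies (i), and satisfies (ii) with $a=C/g(p)$.

By the Weierstrass preparation theorem, $g$ is locally a non-vanishing function times a monic polynomial in a suitable coordinate. Hence $|\{p\in O:g(p)<s\}|\le Cs^\beta$ for some $\beta>0$. Now use \eqref{eq:reduce} and Lemma \ref{lem:self} with the single set
\[
K=\{p\in\T^d_N:g(p)\ge\tau^{-1/112}\}.
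\]
Then $a^4\tau^{-1/14}\le C\tau^{-1/28}$. The discarded quasi-momenta have measure at most $C(\tau^{-\beta/112}+|\kappa|)$, and $\wt\psi_0$ is Lipschitz. We conclude that there is $b>0$ such that
\begin{equation}\label{eq:rate}
\E\sup_{t\le\tau}\big|\varphi_t(k/\sqrt\tau)-\Phi(k,t/\tau)\big|^2\le C\tau^{-b},\qquad|k|\le1,\ \tau\ge1 .
\end{equation}

Finally, put $\delta=\tau^{-b/(8r)}$ and $y=x_i/\sqrt\tau$. By \eqref{eq:tail}, the region $|y|>1/\delta$ contributes $o(1)$ to $\sum_xy^{2r}|\psi_t(x)|^2$. In the remaining region,
\[
y^{2r}\le C\delta^{-2r}|\e^{\im\delta y}-1|^{2r}.
\]
Summed against $|\psi_t(x)|^2$, the right side becomes a linear combination of the values $\varphi_t(j\delta e_i/\sqrt\tau)$, $|j|\le r$, with coefficients of size $O(\tau^{b/4})$. Replace each value by $\Phi(j\delta e_i,t/\tau)$. By \eqref{eq:rate}, the supremum over $t\le\tau$ of the resulting error has second moment $O(\tau^{-b/2})$, so it tends to zero almost surely along $\tau=2^l$. After the replacement, the combination is at most a constant times the moment of order $2r$ of the limiting measure at time $t/\tau\le1$. That moment is bounded, because $D(p)$ is bounded on $\T^d_N$. This proves \eqref{eq:bounded}, and with it Theorem \ref{thm:cov}. \qed

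\end{document}
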